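\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\newcommand{\Z}{\mathds Z}
\newcommand{\R}{\mathds R}
\newcommand{\bP}{\mathds P}
\newcommand{\bE}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Non-reversible stable-like walks]{Homogenization of non-reversible stable-like random walks in degenerate random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks in an i.i.d.\ environment on $\Z^d$ whose jumping kernel is of order $|z|^{-d-\alpha}$ only on average, with $\alpha<d/2$. No reversibility, invariant measure, ballisticity or smallness of the disorder is assumed, and the long jumps obey no pointwise bounds. We prove a quenched invariance principle. For $\alpha<2$ the walk is asymptotic to a homogeneous walk whose kernel we identify, and for $\alpha>2$ it converges to a non-degenerate Brownian motion. The walk also has cut times of positive density. The results give stable scaling limits for simple random walk on directed long-range percolation and on Kleinberg's graph.

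\medskip
\noindent\textbf{Keywords:} homogenization; non-reversible random environment; stable-like operator; directed long-range percolation; cut times

\medskip
\noindent\textbf{MSC 2020:} 60K37; 60F17; 60G52.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Background}
Chen, Chen, Kumagai and Wang \cite{CCKW1} homogenized symmetric stable-like Dirichlet forms whose random coefficients may be degenerate and unbounded. Quenched invariance principles for stable-like conductance models were proved in \cite{CKW}. Long-range percolation is a still more degenerate medium. Almost all long edges are absent there, and only the \emph{mean} of the kernel is stable-like. Its stable scaling limit is due to Crawford and Sly \cite{CS} for $\alpha<1$, and to Berger and Tokushige \cite{BT} for $1\le\alpha<2$.

These works rely on reversibility, which provides an explicit invariant measure for the environment seen from the particle. The non-symmetric results for static media that we know of replace it by another special structure: periodicity \cite{CCKW2}, a balanced kernel \cite{CCKW3}, a divergence-free drift \cite{CY}, or a kernel that is even in the jump together with an invariant measure \cite{KKM}.

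A general i.i.d.\ environment has no such structure. In dimension $d\ge2$, limit theorems for walks with bounded jumps have been proved for small isotropic disorder when $d\ge3$ \cite{BK}, for ballistic walks \cite{BZ,RS}, and for walks with at least five coordinates that ignore the environment \cite{BSZ}. The last result rests on cut times. Zeitouni \cite[Challenging Problem 4]{Z} asked for cut times of positive density in non-ballistic models without such autonomous coordinates.

This paper shows that, when $\alpha<d/2$, a stable-like bound on the mean kernel can replace all of these structural assumptions.

\subsection{Setting}
Let $d\ge2$, and let $\M$ be the set of probability measures on $\Z^d\setminus\{0\}$. An environment is a family $\om=(\om_x)_{x\in\Z^d}$ in $\M$, and $\bP$ denotes its law. It defines the non-local operator
\[
\mathcal L^\om f(x)=\sum_z\big(f(x+z)-f(x)\big)\,\om_x(z).
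\]
Under the quenched law $P_\om$, the chain $(X_t)_{t\in\Z_+}$ starts at $0$ and jumps from $x$ to $x+z$ with probability $\om_x(z)$. The annealed law is $\bE P_\om$, and the mean kernel is $\mu(z):=\bE[\om_0(z)]$. We work under the following assumption {\bf(A)}.

\medskip
\noindent{\bf(A1)} {\it The $\om_x$ are i.i.d.\ with law $\nu$. With $\kappa(w):=\min_{|e|=1}w(e)$, we have $\bE[\kappa(\om_0)^{-q}]<\infty$ for every $q>0$.}

\medskip
\noindent{\bf(A2)} {\it There are $\alpha\in(0,d/2)$, a non-empty open cone $\Gamma\subset\R^d$ and $c,C>0$ such that
\begin{align}
\mu(z)&\ge c|z|^{-d-\alpha}\quad\text{for } z\in\Gamma\cap\Z^d\text{ with }|z|\ge C,\label{low}\\
\mu(|z|>r)&\le Cr^{-\alpha}\quad\text{for } r>0.\label{up}
\end{align}}

The cone need not be symmetric. The weights $\om_x(z)$ at one site may depend on each other in any way.

\subsection{Main results}
Number the sites $0,1,2,\dots$ in the order in which the walk discovers them. Let $\rho_a(w)$ be the annealed expected number of visits to site number $a$ before site number $2a$ is discovered, when the environment at site number $a$ is set equal to $w\in\M$.

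\begin{proposition}\label{P:rho}
Under {\bf(A)}, the functions $\rho_a$ converge uniformly on $\M$, as $a\to\infty$, to a bounded function $\rho\ge1$.
\end{proposition}

The \emph{effective kernel} is the probability measure
\begin{equation}\label{eff}
\mu^*(z):=\frac1m\,\bE\big[\rho(\om_0)\,\om_0(z)\big],\qquad m:=\bE[\rho(\om_0)].
\end{equation}
Thus $c\mu\le\mu^*\le C\mu$. Put $\phi_n:=n^{1/(\alpha\wedge2)}$ and
\[
v_n:=\sum_z\frac{z\,\mu^*(z)}{1\vee(|z|/\phi_n)}\quad\text{if }\alpha<2,\qquad
v_n:=v:=\sum_zz\,\mu^*(z)\quad\text{if }\alpha>2.
\]
Let $S$ be the random walk with i.i.d.\ steps of law $\mu^*$, and define
\[
X^{(n)}_t:=\phi_n^{-1}\big(X_{\lfloor nt\rfloor}-ntv_n\big),\qquad
S^{(n)}_t:=\phi_n^{-1}\big(S_{\lfloor nt\rfloor}-ntv_n\big).
\]
These are random elements of $\mathcal D:=D([0,1];\R^d)$, which carries the Skorohod $J_1$ topology.

\subsubsection{\bf The stable regime}
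\begin{theorem}\label{T:stable}
Assume {\bf(A)} with $\alpha<2$. For $\bP$-a.e.\ $\om$, the laws of $X^{(n)}$ under $P_\om$ are tight, and for every bounded continuous $F:\mathcal D\to\R$,
\[
\lim_{n\to\infty}\big(E_\om F(X^{(n)})-EF(S^{(n)})\big)=0.
\]
\end{theorem}

To obtain a single limit we need some regularity at infinity. Let $\overline\M$ be the compact space of sub-probability measures on $\Z^d\setminus\{0\}$, with pointwise convergence. For $\mu(z)>0$ put $\nu_z(dw):=w(z)\nu(dw)/\mu(z)$.

\begin{corollary}\label{C:stable}
Assume {\bf(A1)} and $0<\alpha<2\wedge(d/2)$. Suppose that, as $|z|\to\infty$,
\[
\mu(z)=|z|^{-d-\alpha}\big(K(z/|z|)+o(1)\big)\qquad\text{and}\qquad\nu_z\to\nu_\infty\text{ weakly on }\overline\M,
\]
where $K\ge0$ is continuous and not identically zero. Then $\rho$ extends continuously to $\overline\M$. For $\bP$-a.e.\ $\om$, $X^{(n)}$ converges in law under $P_\om$ to an $\alpha$-stable L\'evy process, not depending on $\om$, with L\'evy measure
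\[
\frac{\int\rho\,d\nu_\infty}{\int\rho\,d\nu}\ \frac{K(z/|z|)}{|z|^{d+\alpha}}\,dz .
\]
\end{corollary}

\subsubsection{\bf The diffusive regime and cut times}
\begin{theorem}\label{T:gauss}
Assume {\bf(A)} with $\alpha>2$. For $\bP$-a.e.\ $\om$, $X^{(n)}$ converges in law under $P_\om$ to a centered Brownian motion with a deterministic, positive definite covariance matrix.
\end{theorem}

Recall that $t$ is a \emph{cut time} if $\{X_s:s\le t\}$ and $\{X_s:s>t\}$ are disjoint.

\begin{theorem}\label{T:cut}
Assume {\bf(A)}. Almost surely, the lower density of the set of cut times is at least a positive constant. In particular the walk is transient.
\end{theorem}

\subsection{Comments on main results}
If $\nu$ is invariant under $z\mapsto-z$, then $v_n=0$. So the results include non-ballistic walks in arbitrarily strong disorder. Theorem \ref{T:cut} provides the cut times asked for in \cite{Z} in the class {\bf(A)}. It says nothing about walks with bounded jumps, which are the setting of \cite{Z}.

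Condition \eqref{low} concerns only the mean. Under $P_\om$ a typical site may allow no long jump at all, so the walk contains no independent stable noise that would spread it out or free it from traps. Note also that the convergence holds in the $J_1$ topology. This fails for undirected long-range percolation, where a long edge is crossed back and forth \cite{CS}.

The inequality $2\alpha<d$ is the condition under which independent stable-like paths can avoid each other. We do not expect it to be necessary. The range $\alpha\ge d/2$ is not covered, and we prove no scaling limit at $\alpha=2$.

The proof indexes the randomness by the order of discovery. The first step from a new site has law $\mu$, so it is occasionally uniform on a large cube. If the visited set is sparse, such a step has a good chance of never being followed by a return, and this keeps the visited set sparse. A stopping time closes this loop without a small parameter. Long edges then give short exits from every sparse set, which excludes traps.

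The interplay between a sparse history and escape from it is borrowed from the work of Elboim and Sly \cite{ES} on the interchange process; see also \cite{EK}. Those papers use an induction that starts from a perturbative regime. The separation into small and large steps follows \cite{CS,BT}. The exits are built hierarchically, in the spirit of \cite{Bi}. The passage from annealed to quenched laws by means of two walks is the method of \cite{BS}.

\subsection{Examples}
\begin{example}[Directed long-range percolation]\label{E1}
Independently for each ordered pair $x\ne y$, draw an edge from $x$ to $y$ with probability $p(y-x)$. Suppose that $p(e)=1$ for $|e|=1$, and that $p(z)=|z|^{-d-\alpha}(K(z/|z|)+o(1))$ with $K$ as above. Simple random walk on this graph has a quenched $\alpha$-stable limit if $\alpha<2\wedge(d/2)$, and a quenched Brownian limit if $2<\alpha<d/2$. For $d\ge4$ this covers all $\alpha\in(0,2)$.
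\end{example}

\begin{example}[Kleinberg's graph \cite{Kl}]\label{E2}
Give each site its $2d$ lattice edges and a fixed positive number of outgoing shortcuts. The shortcuts are i.i.d.\ with law proportional to $\|z\|_1^{-d-\alpha}$. Simple random walk satisfies the conclusions of Example \ref{E1}.
\end{example}

\begin{example}\label{E3}
Take any uniformly elliptic i.i.d.\ nearest-neighbor environment in dimension $d\ge5$, and let $2<\alpha<d/2$. Independently with probability $\delta$, give each site one shortcut as in Example \ref{E2}, to be used with probability $1/2$. For every $\delta\in(0,1]$, the walk satisfies a non-degenerate quenched invariance principle.
\end{example}

\subsection{Organization of the paper}
Section \ref{S2} derives the limit theorems from a loss-of-memory property {\bf(H)}. Section \ref{S3} proves that {\bf(A)} implies {\bf(H)}, and that the Brownian limit is non-degenerate. The appendix treats Corollary \ref{C:stable} and the examples.

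\subsection{Notations}
A cube of side $L$ is a translate of $\{1,\dots,L\}^d$ in $\Z^d$. We write $w(f):=\sum_zf(z)w(z)$. The metric on $\mathcal D$ is $d_S(x,y):=\inf_\lambda(\|\lambda-{\rm id}\|_\infty\vee\|x-y\circ\lambda\|_\infty)$, where $\lambda$ runs over the increasing homeomorphisms of $[0,1]$.

The number $\e>0$ is arbitrarily small, and fixed multiples of it are renamed $\e$. Constants $c,C>0$ may depend on $d$, $\nu$ and exponents such as $\e$ and $q$, but on nothing else. An event depending on $n$ holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $C_qn^{-q}$ for every $q$, uniformly in all other parameters.

\section{Homogenization under loss of memory: general results}\label{S2}

We first construct the walk from stacks of instructions. Let $D_i=(w_i,\xi_{i,1},\xi_{i,2},\dots)$, $i\ge0$, be i.i.d.\ under a measure $P$. Here $w_i$ has law $\nu$ and, given $w_i$, the \emph{instructions} $\xi_{i,h}$ are i.i.d.\ with law $w_i$. The measure $P^{i,w}$ is defined in the same way, except that $w_i=w$.

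For $k\ge0$, the walk $X^{[k]}$ starts at $0$ and assigns $D_k,D_{k+1},\dots$ to the sites in the order in which it discovers them. At its $h$-th visit to the site carrying $D_i$ it makes the step $\xi_{i,h}$. Let $Y^{[k]}_i$ be this site, and let $T_i^{[k]}$ be the time of its discovery. The superscript is dropped when $k=0$. Under $P$, each $X^{[k]}$ has the annealed law. All discovery times are finite, also under $P^{i,w}$, because $w(0)=0$ and a nearest-neighbor path can go around one site.

We use the following terms.
\begin{itemize}
\item The $i$-th \emph{piece} of a walk is the sequence of steps taken at the times $T_i\le t<T_{i+1}$. It \emph{visits} the sites from which these steps are taken. The pieces $k,\dots,i$ of $X^{[k]}$ are functions of $D_k,\dots,D_i$.
\item $N_i[k,n]$ is the number of visits of $X^{[k]}$ to $Y_i^{[k]}$ before time $T_n^{[k]}$. Thus $\rho_a(w)=E^{a,w}N_a[0,2a]$.
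\item An index $\tau<n$ is an \emph{$n$-cut} if no site visited in $[0,T_\tau]$ is visited in $(T_\tau,T_n]$.
\end{itemize}
After an $n$-cut $\tau$, the walk makes the step $\xi_{\tau,1}$ and then copies $X^{[\tau+1]}$. So two walks with a common $n$-cut $\tau$ have the same pieces $\tau,\dots,n-1$.

\medskip
\noindent{\bf Assumption (H):} {\it There is $\theta>0$ such that the following hold for every $\e>0$, $n\ge2$, $0\le k<n$ and $1\le a\le n-k$. Parts {\rm(i)--(iii)} hold under $P$ and, uniformly, under all $P^{i,w}$.
\begin{itemize}
\item[(i)] W.o.p., each of the pieces $0,\dots,n-1$ of $X$ has at most $n^\e$ steps.
\item[(ii)] W.o.p., for all but $n^\e$ indices in $[k,n)$, the piece of $X$ equals that of $X^{[k]}$ and visits none of $Y_0,\dots,Y_{k-1}$.
\item[(iii)] With probability at least $1-Cn^\e a^{-\theta}$, the walks $X$ and $X^{[k]}$ have a common $n$-cut in $[k,k+a)$.
\item[(iv)] Let $(X_t)_{t\le n}$ and $X'$ be conditionally independent walks in the same environment. They can be coupled with an annealed walk $X''$, independent of $(X_t)_{t\le n}$, so that with probability at least $1-Cn^{-\theta/5}$ there are $s',s''\le\sqrt n$ with
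\[
X'_{s'+t}-X'_{s'}=X''_{s''+t}-X''_{s''}\qquad\text{for }0\le t\le n.
\]
\end{itemize}}

In this section we assume {\bf(A1)}, \eqref{up} and {\bf(H)}. For $N\ge n$, part (i) shows that the event $\{T_n>N^2\}\subset\{T_N>N^2\}$ has probability at most $C_qN^{-q}$. Also, by (ii), $Y_{k-1}$ is visited by at most $1+n^\e$ pieces. Hence, under $P$ and uniformly under $P^{i,w}$,
\begin{equation}\label{basic}
\|T_n\|_q\le Cn^2\ \text{ for every }q,\qquad\max_{k\le i'<n}N_{i'}[k,n]\le n^\e\ \text{ w.o.p.}
\end{equation}
The first bound lets us ignore the complements of overwhelming events when we estimate moments of visit counts and step counts.

\subsection{The effective kernel and additive functionals}
\begin{lemma}\label{L:loc}
For $1\le a\le i\le n-a$ and $w\in\M$,
\begin{equation}\label{loc}
E^{i,w}\big|N_i[0,n]-N_i[i-a,i+a]\big|\le Cn^\e a^{-\theta}.
\end{equation}
Moreover, $\|\rho_a-\rho\|_\infty\le Ca^{\e-\theta}$ for a bounded function $\rho\ge1$.
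\end{lemma}
\begin{proof}
The two counts are equal if $X$ and $X^{[i-a]}$ have a common $n$-cut in $[i-a,i)$, and $X$ has an $n$-cut in $[i,i+a)$. So \eqref{loc} follows from {\bf(H)}(iii) and \eqref{basic}. Taking $i=a'$ and $n=2a'$ gives $\|\rho_{a'}-\rho_a\|_\infty\le Ca^{\e-\theta}$ for $a\le a'\le2a$. Finally, $\rho_a\ge1$, and $\rho_1$ is bounded by \eqref{basic}.
\end{proof}

The event $\{N_i[k,n]\ge h\}$ is determined by $\xi_{i,1},\dots,\xi_{i,h-1}$ and the data $D_{i'}$, $i'\ne i$. Therefore, for $f\in L^1(\mu)$,
\begin{equation}\label{wald}
E\sum_{h\le N_i[k,n]}f(\xi_{i,h})=\int E^{i,w}\big[N_i[k,n]\big]\,w(f)\,\nu(dw).
\end{equation}
Let $V_{k,n}(f)$ be the sum of $f$ over the steps in the pieces $k,\dots,n-1$ of $X^{[k]}$, minus $(n-k)m\mu^*(f)$. It is a function of $D_k,\dots,D_{n-1}$, with the same law as $V_{n-k}(f):=V_{0,n-k}(f)$. Sum \eqref{wald} over $i$. Use Lemma \ref{L:loc} with $a=\lceil\sqrt n\rceil$, and \eqref{basic} for the indices near $0$ and $n$. This gives
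\begin{equation}\label{mean}
EV_n(f)=o(n).
\end{equation}

For $k<k'<n$ define the \emph{defect} $\Delta_{k,k',n}:=V_{k,n}-V_{k,k'}-V_{k',n}$. It involves only the pieces in which $X^{[k]}$ and $X^{[k']}$ differ. By {\bf(H)}(i),(ii) and shift invariance, the number of steps in these pieces has $L^q$ norm at most $C(n-k)^\e$ for every $q$. Hence
\begin{equation}\label{def1}
\|\Delta_{k,k',n}(f)\|_q\le C(n-k)^\e\|f\|_\infty .
\end{equation}
Suppose that $2<p<p'<\alpha$. By \eqref{mean} with $f=|z|^{p'}$, the longest step of the two walks has $L^{p'}$ norm at most $C(n-k)^{1/p'}$. H\"older's inequality, with $p'$ close to $\alpha$, gives
\begin{equation}\label{def2}
\|\Delta_{k,k',n}(z-v)\|_p\le C(n-k)^{1/\alpha+\e}\qquad\text{for }2<p<\alpha .
\end{equation}

\begin{lemma}\label{L:add}
Let $f\in L^1(\mu)$, $p\ge2$ and $\gamma\in(0,1/2)$. Suppose that $\|\Delta_{k,k',n}(f)\|_p\le B(n-k)^\gamma$ for all $k<k'<n$. Then, for $1\le b\le n$,
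\[
\|V_n(f)\|_p\le C\sqrt{n/b}\,\Big(\max_{b'\le2b\wedge n}\|V_{b'}(f)\|_p+Bb^\gamma\Big).
\]
\end{lemma}
\begin{proof}
We have $|EV_{2n}-2EV_n|\le B(2n)^\gamma$. With \eqref{mean}, this yields $|EV_n|\le CBn^\gamma\le CB\sqrt{n/b}\,b^\gamma$.

Choose $G$ with $b\le2^{-G}n<2b$, and bisect $[0,n)$ as evenly as possible $G$ times. Then $V_n$ is the sum of $2^G$ independent terms $V_{k,k'}$ with $k'-k\le2b$ and, for each $g<G$, of $2^g$ independent defects of norm at most $CB(2^{-g}n)^\gamma$. By the Marcinkiewicz--Zygmund inequality, the centered sum of $N$ independent variables has $L^p$ norm at most $C\sqrt N$ times their largest $L^p$ norm. Apply this to each of the $G+1$ families, and sum using $\gamma<1/2$.
\end{proof}

Take $f=1$, $b=1$ and $p$ large. Markov's inequality gives
\begin{equation}\label{clock}
\max_{k\le n}|T_k-mk|\le n^{1/2+\e}\quad\text{w.o.p.}
\end{equation}

\begin{lemma}\label{L:small}
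Let $1\le r\le n^{2/\alpha}$ and $\bar v_r:=\sum_{|z|\le r}z\mu^*(z)$. Let $X^{\le r}_t$ be the sum of those of the first $t$ steps of $X$ that have length at most $r$. W.o.p., for all $0\le s\le t\le n$,
\begin{equation}\label{small}
\big|X^{\le r}_t-X^{\le r}_s-(t-s)\bar v_r\big|\le n^\e\big(r+r^{(1-\alpha/2)_+}\sqrt{t-s}\,\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $|f|\le1$ and $\mu(f\ne0)\le u\le1$. Put $\bar f:=f-\mu^*(f)$ and $b:=\lceil1/u\rceil$, and let $b'\le2b\wedge n$. Let $U$ be the number of $i<b'$ for which one of the first $n^\e$ instructions of $D_i$ lies in $\{f\neq0\}$. It is binomial with mean at most $4n^\e$. Since $|\mu^*(f)|\le Cu$, {\bf(H)}(i) and \eqref{basic} give $|V_{b'}(\bar f)|\le n^\e(U+C)$ w.o.p. Hence $\|V_{b'}(\bar f)\|_q\le Cn^\e$. By \eqref{def1} and Lemma \ref{L:add},
\[
\|V_k(\bar f)\|_q\le Cn^\e(1+\sqrt{uk})\qquad\text{for }k\le n .
\]
The sum of $\bar f$ over the pieces $k,\dots,k'-1$ of $X$ differs from $V_{k,k'}(\bar f)$ by one defect. A time interval $[s,t)$ consists of at most $t-s$ whole pieces and two fragments. So, by Markov's inequality and a union bound, w.o.p.\ the sum of $\bar f$ over the steps in $[s,t)$ is at most $n^\e(1+\sqrt{u(t-s)})$ in absolute value, for all $s\le t\le n$.

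Apply this to the coordinates of $2^{-l}z\I_{\{2^{l-1}<|z|\le2^l\wedge r\}}$ with $u=1\wedge C2^{-\alpha l}$, multiply by $2^l$, and sum over $l$.
\end{proof}

\subsection{Annealed convergence}
Along with the annealed limits, we prove the following bound for $\alpha\ne2$:
\begin{equation}\label{osc}
P\Big(X^{(n)}\text{ oscillates by more than }n^{-c}\text{ on }[0,n^{-2/5}]\text{ or on }[1-n^{-2/5},1]\Big)\le Cn^{-c}.
\end{equation}

\begin{proposition}\label{P:annst}
If $\alpha<2$, then \eqref{osc} holds, and there are couplings under which $d_S(X^{(n)},S^{(n)})\to0$ in probability.
\end{proposition}
\begin{proof}
Fix $\eta>0$ with $\alpha\eta<(\theta\wedge1)/40$. Put $r:=\phi_nn^{-\eta}$ and $a:=\lceil n^{1/10}\rceil$. Call $z$ \emph{large} if $|z|>r$, and let $u:=\mu(|z|>r)\le Cn^{-1+\alpha\eta}$. By \eqref{small}, w.o.p.\ and uniformly in $t\le1$,
\begin{equation}\label{split}
X_t^{(n)}=\phi_n^{-1}\big(X_{\lfloor nt\rfloor}-X^{\le r}_{\lfloor nt\rfloor}\big)+tg_n+O(n^{-c}),
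\end{equation}
where $g_n:=n(\bar v_r-v_n)/\phi_n$ satisfies $|g_n|\le n\mu^*(|z|>r)\le Cn^{\alpha\eta}$.

\emph{Step 1: the large steps are locally determined.} For $a\le i<n$ put $N_i:=N_i[i-a,i+a]$. Let $M_i$ be the number of large instructions among $\xi_{i,1},\dots,\xi_{i,N_i}$. Let $Z_i$ be the first of them, with $Z_i:=0$ if there is none.

Suppose that $M_i\ge2$. Then $X^{[i-a]}$ returns to the site carrying $D_i$ after a large step. W.o.p.\ it does so within $2an^\e$ steps, so it takes a step of length at least $r/(2an^\e)$ from one of its other $2a-1$ sites. W.o.p.\ each site uses at most $n^\e$ instructions. The independence of the data now gives
\begin{equation}\label{twice}
E[M_i;M_i\ge2]\le Cn^\e\,u\,a\,(r/a)^{-\alpha}+Cn^{-2}\le Cn^{-3/2}.
\end{equation}

Let $n'\in\{i+a,2n\}$. By the argument for \eqref{wald} and by \eqref{loc}, the expected number of large $\xi_{i,h}$ with $h$ between $N_i$ and $N_i[0,n']$ is at most $Cn^\e a^{-\theta}u$. The expected number of large steps taken from $Y_0,\dots,Y_{a-1}$ before $T_{2n}$ is at most $Cn^\e au$. Summing over $i$, we obtain the following with probability at least $1-Cn^{-c}$. The large steps taken from $Y_0,\dots,Y_{n-1}$ before $T_{2n}$ are exactly the non-zero $Z_i$, and $Z_i$ is taken during $[T_i,T_{i+a})$. By \eqref{clock}, this is within $n^{3/5}$ of time $mi$. Since $T_n\ge n$, the list contains all large steps taken before time $n$.

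\emph{Step 2: Poisson approximation.} We use \cite[Theorem 2]{AGG}. It concerns a family of indicators, each independent of all those outside a given neighborhood of it. The total variation distance to the independent Poisson family with the same means is at most $C(b_1+b_2)$. Here $b_1$ sums the products of the means over neighboring pairs, including the diagonal, and $b_2$ sums the means of the products over distinct neighboring pairs.

Apply it to $\I_{\{Z_i=z\}}$, for $a\le i<n$ and large $z$, where $(i,z)$ and $(i',z')$ are neighbors if $|i-i'|\le2a$. W.o.p., $Z_i\ne0$ forces one of the first $n^\e$ instructions of $D_i$ to be large. So $b_1+b_2\le Cn^{1+\e}au^2+Cn^{-1}\le Cn^{-c}$. Also, by \eqref{wald}, \eqref{eff} and \eqref{twice},
\[
n\sum_{|z|>r}\big|P(Z_i=z)-m\mu^*(z)\big|\le nu\|\rho_a-\rho\|_\infty+Cn^{-1/2}\le Cn^{-c}.
\]
Let $\Pi$ be a Poisson process on $[0,mn)\times\{|z|>r\}$ with intensity $dt\,\mu^*(dz)$. We conclude that there is a coupling in which, with probability at least $1-Cn^{-c}$, the points of $\Pi$ are exactly $(s_i,Z_i)$ for $Z_i\ne0$, with $s_i\in[mi,m(i+1))$.

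\emph{Step 3: conclusion.} With probability at least $1-Cn^{-1/4+2\alpha\eta}$, the times $s_i$ are at distance at least $n^{3/4}$ from each other and from $0$ and $n$. Together with \eqref{split}, this proves \eqref{osc}. It also allows us to move each large step to its time $s_i$ by a time change with $\|\lambda-{\rm id}\|_\infty\le Cn^{-2/5}$. Since $n^{-2/5}|g_n|\to0$, the $d_S$-distance from $X^{(n)}$ to
\[
t\mapsto\phi_n^{-1}\sum_{(s,z)\in\Pi,\ s\le nt}z+tg_n
\]
tends to zero in probability. The same is true of $S^{(n)}$. Indeed, Doob's inequality controls its small steps, and its independent large steps can be coupled to $\Pi$ with error at most $Cnu^2$.
\end{proof}

\begin{proposition}\label{P:anng}
Let $\alpha>2$ and $V_n:=X_{T_n}-vT_n$. Then \eqref{osc} holds, and $X^{(n)}$ converges in annealed law to a centered Brownian motion with some covariance matrix $\Sigma$. If $e\cdot\Sigma e=0$ for a unit vector $e\in\R^d$, then
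\begin{equation}\label{degen}
{\rm Var}(e\cdot V_n)^{1/2}\le Cn^{1/\alpha+\e}\qquad\text{whenever $n$ is a power of }2.
\end{equation}
\end{proposition}
\begin{proof}
Fix a small $\delta>0$, and let $r:=n^{1/\alpha+\delta/2}$. By \eqref{basic}, a step longer than $r$ occurs before time $2n$ with probability at most $Cn^{1+\e}r^{-\alpha}$. Also $n|v-\bar v_r|\le Cr$. So \eqref{small} shows that, with probability at least $1-Cn^{-c}$,
\begin{equation}\label{mod}
|X_t-X_s-(t-s)v|\le n^\delta\big(n^{1/\alpha}+\sqrt{t-s}\,\big)\qquad\text{for }0\le s\le t\le2n.
\end{equation}
This implies \eqref{osc}.

Fix $p\in(2,\alpha)$ and $\gamma:=1/\alpha+\e<1/2$. Since $V_n=V_n(z-v)$, \eqref{def2} and Lemma \ref{L:add} give $\|V_n\|_p\le C\sqrt n$. The proof of that lemma gives $|EV_n|\le Cn^\gamma$. The standard deviation $\sigma_n$ of $e\cdot V_n$ satisfies $|\sigma_{2n}-\sqrt2\sigma_n|\le Cn^\gamma$. So $\sigma_n/\sqrt n$ converges along powers of $2$, with error $O(n^{\gamma-1/2})$. By polarization, ${\rm Cov}(V_n)/n$ has a limit along these $n$, which we call $m\Sigma$. This proves \eqref{degen}.

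Fix $0<\delta'<1/2-\gamma$, and let $b$ be the power of $2$ in $[n^{1-\delta'},2n^{1-\delta'})$. Adding up defects and means, we get
\[
\Big\|\max_{k\le n/b}\Big|V_{kb}-\sum_{i<k}\big(V_{ib,(i+1)b}(z-v)-EV_b\big)\Big|\Big\|_p\le Cn^{\delta'+\gamma}=o(\sqrt n).
\]
The summands are i.i.d.\ and satisfy Lyapunov's condition. Hence $n^{-1/2}V_{b\lfloor nt/(mb)\rfloor}$ converges to Brownian motion with covariance $\Sigma$. By \eqref{clock}, $T_{b\lfloor nt/(mb)\rfloor}=nt+O(b)$ w.o.p. So \eqref{mod} with $\delta<\delta'/2$ transfers the convergence to $X^{(n)}$.
\end{proof}

\subsection{Quenched convergence and cut times}
\begin{theorem}\label{T:gen}
Assume {\bf(A1)}, \eqref{up} and {\bf(H)}. If $\alpha<2$, the conclusion of Theorem \ref{T:stable} holds. If $\alpha>2$, then for $\bP$-a.e.\ $\om$, $X^{(n)}$ converges under $P_\om$ to Brownian motion with covariance $\Sigma$.
\end{theorem}
\begin{proof}
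Take the coupling in {\bf(H)}(iv). Let $\lambda(t):=t+(s''-s')/n$ on $[2n^{-1/2},1-2n^{-1/2}]$, extended linearly to a homeomorphism of $[0,1]$. On this middle interval,
\[
X'^{(n)}_t-X''^{(n)}_{\lambda(t)}=X'^{(n)}_{s'/n}-X''^{(n)}_{s''/n}.
\]
The right side and the two end intervals are controlled by \eqref{osc}. So $d_S(X'^{(n)},X''^{(n)})\le Cn^{-c}$ with probability at least $1-Cn^{-c}$. For bounded Lipschitz $F$ this gives
\[
{\rm Var}\big(E_\om F(X^{(n)})\big)=E\big[F(X^{(n)})\big(F(X'^{(n)})-F(X''^{(n)})\big)\big]\le C_Fn^{-c}.
\]
Let $n_k:=k^q$ for an integer $q>1/c$. By the Borel--Cantelli lemma, $E_\om F(X^{(n_k)})-EF(X^{(n_k)})\to0$ almost surely. Fix an $\om$ for which this holds for a countable convergence-determining family of bounded Lipschitz functions.

For general $n$, let $n'$ be the least $n_k\ge n$. Then $n'/n\to1$ and
\begin{equation}\label{interp}
X^{(n)}_t=\frac{\phi_{n'}}{\phi_n}X^{(n')}_{tn/n'}+\frac{nt(v_{n'}-v_n)}{\phi_n}.
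\end{equation}
The same identity holds for $S$. The last term vanishes if $\alpha>2$, and Proposition \ref{P:anng} then finishes the proof.

Let $\alpha<2$. The last term in \eqref{interp} is at most $n\mu^*(|z|>\phi_n)(\phi_{n'}/\phi_n-1)$, which tends to zero. By \eqref{up}, the variables $S^{(n)}_1$ are tight. By Skorohod's theorem \cite[Theorem 16.14]{Ka}, their convergence along a subsequence implies convergence of the processes to a L\'evy process. So every sequence of integers tending to infinity has a subsequence along which $S^{(n')}$ converges to a L\'evy process $Z$. By Proposition \ref{P:annst} and the choice of $\om$, $X^{(n')}$ also converges to $Z$ under $P_\om$. Since $Z$ is almost surely continuous at time $1$, \eqref{interp} shows that both $X^{(n)}$ and $S^{(n)}$ converge to $Z$ along this subsequence.
\end{proof}

\begin{proposition}\label{P:cut}
Under the assumptions of Theorem \ref{T:gen}, the conclusion of Theorem \ref{T:cut} holds.
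\end{proposition}
\begin{proof}
Let $I_i^a$ be the indicator that $i$ is an $(i+a)$-cut of $X^{[i-a]}$, and let $\pi_a:=EI_i^a$. On the event used in the proof of Lemma \ref{L:loc}, $I^a_i=1$ exactly when $i$ is an $n$-cut of $X$. As in that proof, $|\pi_a-\pi|\le Ca^{\e-\theta}$ for some $\pi\ge0$.

Put $\ell:=\lceil n^{2\e/\theta}\rceil$. By {\bf(H)}(iii), for large $n$ one of the $\ell$ indices following $n/2$ is an $n$-cut with probability at least $1/2$. Comparing each of these indices with $I_i^{\lfloor n/4\rfloor}$, we get $\ell(\pi+Cn^{\e-\theta})\ge1/2$. For small $\e$ this forces $\pi>0$.

Call $i$ a \emph{cut} if it is an $N$-cut of $X$ for all $N>i$. Then $T_i$ is a cut time. An $N$-cut $i\le N/2$ is also a $2N$-cut as soon as there is a $2N$-cut in $[N/2,N)$. Apply {\bf(H)}(iii) for $N=4n,8n,\dots$. It follows that, for $n\le i<2n$ and $a=\lceil\sqrt n\rceil$, the variable $I_i^a$ differs from the indicator that $i$ is a cut with probability at most $Cn^{-c}$. The $I_i^a$ are $2a$-dependent, so the proportion of cuts in $[n,2n)$ is within $Cn^{-c}$ of $\pi$ in $L^1$. It therefore converges to $\pi$ almost surely along powers of $2$. Since $T_n/n\to m$ by \eqref{clock}, the cut times have lower density at least $\pi/(2m)$.
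\end{proof}

\section{Assumption {\bf(A)} implies assumption {\bf(H)}}\label{S3}

From now on we assume {\bf(A)}, and $n$ is large. By \eqref{low}, there are pairwise disjoint cubes $B_l$, $l\ge l_0\ge1$, of side $2^l$ and within distance $C2^l$ of the origin, on which $\mu\ge c_02^{-(d+\alpha)l}$.

We add a \emph{mark} $J_i$ to each $D_i$, using independent extra randomness. If $\xi_{i,1}\in B_l$, set $J_i:=l$ with probability $c_02^{-(d+\alpha)l}/\mu(\xi_{i,1})$. In all other cases set $J_i:=0$. Then
\begin{equation}\label{mark}
P(J_i=l)=c_02^{-\alpha l},\qquad\text{and given $J_i=l$, the instruction $\xi_{i,1}$ is uniform on $B_l$.}
\end{equation}
Under $P^{i,w}$ the exceptional index gets the mark $0$. Marks do not affect the walks. Let $\F_i$ be generated by the marked data with indices less than $i$. After any stopping time, the wait for the next mark $\ge l$ has conditional mean at most $C2^{\alpha l}$. The estimates in the next two subsections hold under $P$ and uniformly under $P^{i,w}$.

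\subsection{Escape from the past and sparseness of the range}
Consider one or two walks that use the data $D_k,D_{k+1},\dots$ at their new sites, after arbitrary $\F_k$-measurable histories. For each of them let $H_i$, $i\ge k$, be the set of sites that have received data up to and including $Y_i$. Both $Y_i$ and $H_i$ are $\F_i$-measurable.

Suppose that $J_i=l\ge l_0$, and let $i^+$ be the first index after $i$ with a mark larger than $l$. The \emph{flight} of level $l$ from $i$ consists of the \emph{proposed sites}
\[
Y_i+\xi_{i,1}+Y^{[i+1]}_{i'},\qquad i<i'\le i^+.
\]
It \emph{collides} at the first $i'$ whose proposed site lies in $H_i$, for either walk. This event belongs to $\F_{i'}$. Until the collision, each walk makes the step $\xi_{i,1}$ and then copies $X^{[i+1]}$. More precisely, if there is no collision up to and including index $i'$, then $Y_{i+1},\dots,Y_{i'}$ are the proposed sites, and the pieces $i,\dots,i'-1$ do not depend on the history.

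Given $\F_i$, the event $\{J_i=l\}$ and all later data, each proposed site is uniform on a cube of side $2^l$, by \eqref{mark}. So for every $\F_i$-measurable set $G$,
\begin{equation}\label{hit}
E\big[\#\{\text{proposed sites in }G\}\,\big|\,\F_i,\,J_i=l\big]\le C_02^{(\alpha-d)l}\max_Q|G\cap Q|,
\end{equation}
where $Q$ runs over the cubes of side $2^l$.

Put $A:=(\log n)^2$, and let $j\ge l_0$ be the least integer with
\begin{equation}\label{j}
2C_0A\sum_{l\ge j}2^{(2\alpha-d)l}\le\frac12 .
\end{equation}
It exists because $2\alpha<d$, and $2^j\le(\log n)^C$. Call a set $H$ \emph{sparse} if
\[
|H\cap Q|\le A2^{\alpha l}\qquad\text{for all $l\ge j$ and all cubes $Q$ of side }2^l.
\]
Call it \emph{half-sparse} if this holds with $A/2$ in place of $A$. Let $\zeta$ be the first index at which $H_i$ fails to be sparse for one of the walks. It is a stopping time.

Fix a threshold $l_*\ge j$. A \emph{round} waits for the first mark $\ge l_*$, at or after its initial index, and starts a flight there. Whenever a flight ends without collision, the next flight starts at $i^+$. The round ends at the first collision, and the next round begins at that index. The first round begins at $k$, which may be a stopping time.

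The levels increase strictly within a round. By \eqref{hit}, a flight of level $l$ started before $\zeta$ collides with conditional probability at most $2C_0A2^{(2\alpha-d)l}$. So \eqref{j} gives, for every round,
\begin{equation}\label{round}
P\big(\text{it ends by a collision of a flight started before }\zeta\ \big|\ \text{the past at its beginning}\big)\le\tfrac12.
\end{equation}
In particular, the number of rounds that begin at or before $\zeta$ is dominated by a geometric variable of mean $2$.

\begin{lemma}\label{L:sparse}
The set $\{Y_0,\dots,Y_n\}$ is half-sparse w.o.p.
\end{lemma}
\begin{proof}
Consider the single walk $X$. Fix $l\ge j$ and a cube $Q$ of side $2^l$. Run the rounds with threshold $l$ from a stopping time $k\le\zeta$. If $k\le i\le\zeta$, then either $Y_i$ is a proposed site, or $i$ lies in the waiting period of a round, end points included. In both cases the round began at or before $\zeta$. By \eqref{hit} with $G=Q$, the expected number of such sites in $Q$ produced by one round is at most
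\[
C2^{\alpha l}+C_0\sum_{l'\ge l}2^{(\alpha-d)l'}2^{dl}\le C_12^{\alpha l}.
\]
Hence, by \eqref{round},
\[
E\big[\#\{i\in[k,\zeta]:Y_i\in Q\}\,\big|\,\F_k\big]\le2C_12^{\alpha l}.
\]
We now argue as in Khas'minskii's lemma. Apply Markov's inequality at the first index with $Y_i\in Q$, and again each time the count has grown by $\lceil4C_12^{\alpha l}\rceil$. This gives
\[
P\big(|H_{\zeta\wedge n}\cap Q|>\tfrac12A2^{\alpha l}\big)\le Ce^{-cA}\,P(H_n\cap Q\ne\emptyset).
\]
At most $(n+1)2^{dl}$ cubes of side $2^l$ meet $H_n$, and only levels with $2^{\alpha l}\le n$ can violate half-sparseness. Summing over $Q$ and $l$, we find that $H_{\zeta\wedge n}$ is half-sparse with probability at least $1-n^Ce^{-cA}$. On this event $\zeta>n$, because $H_\zeta$ is not sparse.
\end{proof}

\begin{lemma}\label{L:couple}
Consider two walks as above, with a deterministic $k<n$, and suppose that $\zeta>n$ w.o.p. Put $\theta:=d/\alpha-2$.
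\begin{itemize}
\item[(i)] W.o.p., for all but $(\log n)^C$ indices in $[k,n)$, the pieces of the two walks are equal and do not visit $H_k\setminus\{Y_k\}$.
\item[(ii)] For $1\le a\le n-k$, with probability at least $1-(\log n)^Ca^{-\theta}$ there is $\tau\in[k,k+a)$ such that neither walk visits its set $H_\tau$ during $(T_\tau,T_n]$. In that case their pieces $\tau,\dots,n-1$ are equal.
\end{itemize}
\end{lemma}
\begin{proof}
Run the rounds with threshold $j$. The following hold w.o.p.: $\zeta>n$; at most $(\log n)^2$ rounds begin by index $n$; and for each $l\ge l_0$, any $2^{\alpha l}(\log n)^2$ consecutive indices in $[0,n]$ contain a mark $\ge l$. We work on this event.

An index can be exceptional in (i) only if it lies in a waiting period or immediately precedes a collision. There are at most $C2^{\alpha j}(\log n)^4$ such indices.

For (ii), let $l_1$ be the largest integer with $2^{\alpha l_1}(\log n)^5\le a$. If $l_1\le j$, then $a\le(\log n)^C$ and there is nothing to prove. Otherwise, by \eqref{hit} and \eqref{round}, the probability that a flight of level at least $l_1$ starts before $\zeta$ and collides is at most
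\[
CA2^{(2\alpha-d)l_1}\le(\log n)^Ca^{-\theta}.
\]
Suppose that this does not happen. Then a round that ends by index $n$ meets no mark $\ge l_1$ before its collision, so its length is at most $C2^{\alpha l_1}(\log n)^2$. Therefore the last round that begins by index $n$ starts its first flight at some $\tau<k+a$. It has no collision up to index $n$, so $\tau$ has the required property.
\end{proof}

\subsection{Absence of traps}
So far we have counted discovered sites. To control real time, we show that the quenched walk quickly leaves every sparse set.

\begin{lemma}\label{L:trap}
Fix $\e>0$. Call a site $x$ \emph{good} if, for every $y\ne x$ and every sparse set $H$, there is a path from $x$ to the complement of $H$ that avoids $y$, has at most $\log n$ steps, and has probability at least $n^{-\e/2}$ in the environment $\om$. Then any given site is good w.o.p.
\end{lemma}
\begin{proof}
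Call the step $z$ \emph{usable} at $x$ if $\om_x(z)\ge\mu(z)/2$. For any set $G$,
\[
\om_x(G)\le\tfrac12\mu(G)+\I_{\{\text{some }z\in G\text{ is usable at }x\}}.
\]
Taking expectations gives
\begin{equation}\label{usable}
\bP(\text{some }z\in G\text{ is usable at }x)\ge\mu(G)/2.
\end{equation}

Since $d-\alpha>1$, we can fix $\delta\in(0,1)$ with
\begin{equation}\label{delta}
(1-\delta)\big(2d-(1+\delta)(d+\alpha)\big)>1.
\end{equation}
Let $L_s=2^{l(s)}$ be a power of $2$ within a factor $2$ of $(\log n)^{(1-\delta)(1+\delta)^s}$. Fix $s_*$, independent of $n$, such that $L_{s_*}\ge2^j\vee(\log n)^3$. A site has \emph{class} $s\in\{1,\dots,s_*\}$ if its first coordinate is congruent to $s$ modulo $s_*$.

Fix $y$. An \emph{$s$-path} is a path that avoids $y$, in which each step is either a nearest-neighbor step, or a usable step in $B_{l(s')}$ taken from a site of some class $s'\le s$. For $x\ne y$, let $R_s(x)$ be the set of sites within distance $C_sL_s$ of $x$ that can be reached from $x$ by an $s$-path with at most $C_sL_0$ steps. We claim that, for suitable constants $c_s,C_s$,
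\begin{equation}\label{growth}
|R_s(x)|\ge c_sL_s^d\quad\text{w.o.p.},\qquad0\le s\le s_*.
\end{equation}

For $s=0$ this is clear, since $d\ge2$. Assume it for some $s<s_*$. By a bounded number of nearest-neighbor steps from $R_s(x)$ we reach at least $cL_s^d$ sites of class $s+1$, which we call \emph{sources}. They are determined by the environment on the classes $1,\dots,s$. So the environments at the sources are conditionally i.i.d.\ with law $\nu$.

In the middle half of the cube $x+B_{l(s+1)}$, choose $c(L_{s+1}/L_s)^d$ cubes of side $L_s$ that do not contain $y$ and are at mutual distance more than $2C_sL_s$. If $Q$ is one of them and $x'$ is a source, then $Q-x'\subset B_{l(s+1)}$. By \eqref{usable}, the conditional probability that no source has a usable step into $Q$ is at most
\[
\exp\big(-cL_s^d\cdot L_s^dL_{s+1}^{-d-\alpha}\big)\le\exp\big(-c(\log n)^{1+c}\big),
\]
where we used \eqref{delta}. So w.o.p.\ we reach a site $x_Q$ in each $Q$. By a union bound, w.o.p.\ \eqref{growth} holds at level $s$ for all sites of these cubes. The sets $R_s(x_Q)$ are disjoint, and they lie in $R_{s+1}(x)$ if $C_{s+1}$ is large. This proves \eqref{growth}.

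Only $(\log n)^C$ choices of $y$ can affect $R_{s_*}(x)$, so w.o.p.\ \eqref{growth} holds for all $y\ne x$ at once. A sparse set has at most $CAL_{s_*}^\alpha=o(L_{s_*}^d)$ points within distance $C_{s_*}L_{s_*}$ of $x$. Hence it cannot contain $R_{s_*}(x)$, and some self-avoiding $s_*$-path with at most $CL_0\le\log n$ steps leaves it.

It remains to bound the probability of this path. Each usable step has probability at least $(\log n)^{-C}$, so together these steps contribute $n^{-o(1)}$. There are $n^{o(1)}$ self-avoiding paths from $x$ with at most $CL_0$ steps of length at most $CL_{s_*}$. For each of them, by {\bf(A1)}, the product of $\kappa(\om_{x'})$ over its sites $x'$ is less than $n^{-\e/4}$ with probability at most
\[
n^{-\e q/4}\,\bE[\kappa(\om_0)^{-q}]^{CL_0}=n^{-\e q/4+o(1)}.
\]
Since $q$ is arbitrary, w.o.p.\ this happens for none of them.
\end{proof}

\subsection{Proofs of the main results}
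\begin{proposition}\label{P:H}
Assumption {\bf(A)} implies {\bf(H)} with $\theta=d/\alpha-2$.
\end{proposition}
\begin{proof}
Parts (ii) and (iii) follow from Lemma \ref{L:couple} for the pair $X,X^{[k]}$. Its hypothesis holds by Lemma \ref{L:sparse}.

We prove (i) under $P^{i,w}$; under $P$ there is simply no exceptional site. Realize $X$ as a walk in an i.i.d.\ environment $\om$ which, at the site $y=Y_i$, uses an independent sequence of instructions of law $w$. In the first $n^2$ steps, at most $n^2$ instructions are used at each of at most $n^2$ sites. So by \eqref{up}, except with probability $Cn^{4-\alpha q}$, all of these steps that are not taken from $y$ have length at most $n^q$. The walk then stays within distance $n^{q+2}$ of the first $n^2+1$ partial sums of the exceptional instructions. These sums are independent of $\om$. Since $q$ is arbitrary, Lemma \ref{L:trap} shows that w.o.p.\ the walk meets only good sites up to time $n^2$.

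During its $k$-th piece the walk stays in $H_k$, a set known at time $T_k$. From $y$ it moves at once to another site. Hence, if $H_k$ is sparse, then in each block of $2+\lfloor\log n\rfloor$ steps the walk leaves $H_k$ or meets a site that is not good, with conditional probability at least $n^{-\e/2}$. The probability that it does neither for $n^\e$ steps is at most $\exp(-n^{\e/3})$. The first piece with more than $n^\e$ steps, if its index is less than $n$, completes that many steps before time $n^2$. Lemma \ref{L:sparse} and a union bound over $k$ now give (i).

For (iv), run $X$ up to time $T_n\ge n$, using $D_0,\dots,D_{n-1}$. Then start $X'$ at the origin. It uses the remaining instructions at $Y_0,\dots,Y_{n-1}$, and assigns $D_n,D_{n+1},\dots$ to the other sites in the order in which it finds them. These are two conditionally independent walks in one environment. Put $X'':=X^{[n]}$, which is independent of $(X_t)_{t\le n}$.

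We apply the preceding lemmas to the pair $X',X''$, with $3n$ in place of $n$ and with $k=n$. The set $H_{3n}$ of $X'$ lies in the union of $\{Y_0,\dots,Y_{n-1}\}$ and the first $3n+1$ distinct sites visited by $X'$. Both sets are half-sparse w.o.p., because each of the two walks has the annealed law. Thus $\zeta>3n$ w.o.p. Take $a=\lceil n^{1/4}\rceil$ in Lemma \ref{L:couple}(ii). With probability at least $1-Cn^{-\theta/5}$, the pieces $\tau,\dots,3n-1$ of $X'$ and $X''$ agree for some $\tau<n+a$. These pieces contain at least $n$ steps.

Before it reaches the site carrying $D_\tau$, each of $X'$ and $X''$ has to leave at most $a+1$ sparse sets. By the proof of (i), w.o.p.\ each exit takes at most $(3n)^\e$ steps. So both walks reach that site by time $\sqrt n$.
\end{proof}

\begin{proof}[Proofs of Proposition \ref{P:rho} and Theorems \ref{T:stable}, \ref{T:gauss} and \ref{T:cut}]
Combine Proposition \ref{P:H} with Lemma \ref{L:loc}, Theorem \ref{T:gen} and Proposition \ref{P:cut}. It only remains to show that $\Sigma$ is positive definite when $\alpha>2$.

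Fix $\delta>0$ with $d(1-\delta)>2\alpha$. Let $n$ be a large power of $2$, and choose $l$ with $2^{\alpha l}\asymp n^{1-\delta}$. Let $i_1<\dots<i_N$ be the indices below $n$ with mark $l$. By \eqref{mark}, $N\asymp n^\delta$ with probability tending to one. Condition on all marks and on the data at all other indices. The steps $\xi_{i_1,1},\dots,\xi_{i_N,1}$ are then independent and uniform on $B_l$.

Put $i_0:=-1$ and $i_{N+1}:=n$. For $0\le h\le N$, take the segment of $X^{[i_h+1]}$ up to its discovery of the site with index $i_{h+1}$. These segments are fixed by the conditioning. Join them by the steps $\xi_{i_h,1}$. Two given sites in different segments coincide with probability at most $2^{-dl}$. So the segments are disjoint except with probability $(n+1)^22^{-dl}=o(1)$, and in that case the joined path is $X$ up to time $T_n$.

Thus, for a unit vector $e$, with probability tending to one $e\cdot V_n$ equals a conditionally constant term plus $\sum_he\cdot\xi_{i_h,1}$. By the Berry--Esseen theorem, $e\cdot V_n$ lies outside any given interval of length $c2^ln^{\delta/2}$ with probability at least $1/2$. Therefore
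\[
{\rm Var}(e\cdot V_n)^{1/2}\ge cn^{1/\alpha+\delta(1/2-1/\alpha)}.
\]
For small $\e$ this is incompatible with \eqref{degen}. So $e\cdot\Sigma e>0$.
\end{proof}

\section{Appendix}

\subsection{Proof of Corollary \ref{C:stable}}
The asymptotics of $\mu$ imply {\bf(A2)}. We first show that each $\rho_a$ extends continuously to $\overline\M$. Since $\M$ is dense, it suffices to show that $\rho_a(w^{(k)})$ converges whenever $w^{(k)}\in\M$ converges pointwise.

Keep the data $D_i$, $i\ne a$, fixed. Couple the instructions of $D_a$ so that each converges almost surely in $\Z^d\cup\{\infty\}$ as $k\to\infty$. Run the walk with the limiting instructions until time $T_{2a}$, or until it uses an instruction equal to $\infty$. Let $N$ be its number of visits to $Y_a$. For large $k$, the $k$-th walk follows this finite path. It can make a further visit to $Y_a$ before $T_{2a}$ only by returning across a distance that tends to infinity, using instructions from the other $2a-1$ sites. These instructions do not depend on $k$, and $T_{2a}$ is bounded in $L^2$ by \eqref{basic}. So $N_a[0,2a]\to N$ in probability and in $L^1$.

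By Proposition \ref{P:rho}, $\rho$ extends continuously as well. Hence
\[
\frac{\mu^*(z)}{\mu(z)}=\frac1m\int\rho\,d\nu_z\longrightarrow\frac1m\int\rho\,d\nu_\infty\qquad\text{as }|z|\to\infty .
\]
Let $\Lambda$ be the L\'evy measure in the corollary. By the classical stable limit theorem, $S^{(n)}$ converges to the L\'evy process with characteristic exponent
\[
p\mapsto\int\Big(e^{{\rm i}p\cdot z}-1-\frac{{\rm i}p\cdot z}{1\vee|z|}\Big)\Lambda(dz).
\]
Now apply Theorem \ref{T:stable}.\qed

\subsection{Verification of the examples}
In Example \ref{E1}, let $O$ be the set of out-neighbors of $0$. Then $\om_0=\I_O/|O|$, and $\kappa(\om_0)^{-1}=|O|$ has all moments. Moreover,
\[
\mu(z)=p(z)\,\bE\big[(1+|O\setminus\{z\}|)^{-1}\big]=p(z)\big(\bE[(1+|O|)^{-1}]+o(1)\big).
\]
Thus {\bf(A)} holds. The measures $\nu_z$ converge to the law of $\I_O/(1+|O|)$ under the probability measure with density proportional to $(1+|O|)^{-1}$.

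In Examples \ref{E2} and \ref{E3}, $\kappa(\om_0)$ is bounded below, and $\mu(z)=c\|z\|_1^{-d-\alpha}$ for $\|z\|_1>1$. In Example \ref{E2}, for such $z$, the measure $\nu_z$ is the law of $\om_0$ given that the first shortcut equals $z$. It converges on $\overline\M$ as $|z|\to\infty$. All three assertions now follow from Corollary \ref{C:stable} and Theorem \ref{T:gauss}.\qed

\end{document}
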